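\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Growth of maximal eigenvalues]{Growth of maximal Laplace eigenvalues with the index and the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_k(M,c)$ be the supremum of the area-normalized $k$-th Laplace eigenvalue in a conformal class $c$ on a closed surface $M$. We prove that $\Lambda_{k+1}(M,c)\leq 2\Lambda_k(M,c)$ for every $M$, $c$ and $k\geq1$. In particular $\Lambda_2(M,c)\leq 2\Lambda_1(M,c)$, and equality holds exactly on the sphere. The inequality follows from a statement valid in all dimensions: by discarding at most half of the mass of a measure, one can raise its $k$-th eigenvalue to the level of the $(k+1)$-st. We also give an upper counterpart to the strict topological monotonicity of \cite{PetridesNew,KPS}: in genus $\gamma$, a handle adds at most $C\log\gamma$ to the supremum of the normalized first eigenvalue.
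\end{abstract}

\maketitle

\section{Introduction}

For a metric $g$ on a closed connected surface $M$, write $0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots$ for the spectrum of $\Delta_g=d^*d$, and put $\bar\lambda_k(M,g):=\lambda_k(g)\area(M,g)$. The isoperimetric problem for these eigenvalues concerns the numbers
$$
\Lambda_k(M,c):=\sup_{g\in c}\bar\lambda_k(M,g),\qquad \Lambda_k(M):=\sup_c\Lambda_k(M,c),
$$
where $c$ ranges over conformal classes. They have been computed only on a few surfaces of low topological complexity; see for instance \cite{Hersch,LiYau,NadT2,KNPP,KRP2,Pig}.

On a general surface, the theory rests instead on inequalities comparing these numbers with one another. Colbois and El Soufi \cite{CES} showed that
\begin{equation}\label{ces}
\Lambda_{k+1}(M,c)\geq\Lambda_k(M,c)+8\pi,
\end{equation}
and strict inequality here produces maximizers.

\begin{theorem}[Petrides \cite{Petrides1,Petridesk}; see also \cite{KNPP2}]\label{known}
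If $M$ is not a sphere, then $\Lambda_1(M,c)>8\pi$. If \eqref{ces} is strict, then $\Lambda_{k+1}(M,c)$ is attained by a metric $\rho g$, where $g\in c$ and $\rho\geq0$ is smooth with finitely many zeros.
\end{theorem}

Likewise, the existence of $\bar\lambda_1$-maximizing metrics on all closed surfaces was obtained by Petrides \cite{PetridesNew} and Karpukhin, Petrides and Stern \cite{KPS} by proving that $\Lambda_1(M)$ strictly increases when a handle or a cross-cap is added.

All of these comparisons bound the growth of $\Lambda_k$ from below. The classical upper bounds come from explicit test maps, so they compare $\Lambda_k$ with auxiliary geometric quantities. For example, Li and Yau \cite{LiYau} proved $\Lambda_1(M,c)\leq 2V_c(M,c)$, where $V_c$ is the conformal volume. Nadirashvili's method of folding across spherical caps \cite{NadS2,GNP,PetridesS2} leads to the bound $\Lambda_2(M,c)\leq4V_c(M,c)$ of Karpukhin and Stern \cite{KS}, and it underlies Pigazzini's recent computation of $\Lambda_2$ on the torus \cite{Pig}. That method depends on the M\"obius geometry of the test maps. Our main result shows that the factor $2$ relates the eigenvalues themselves, at every index.

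\begin{theorem}\label{main}
For every conformal class $c$ on a closed surface $M$ and every $k\geq1$,
$$
\Lambda_{k+1}(M,c)\leq2\Lambda_k(M,c).
$$
Moreover, $\bar\lambda_2(M,g)<2\Lambda_1(M,c)$ for all $g\in c$, and $\Lambda_2(M,c)=2\Lambda_1(M,c)$ if and only if $M$ is a sphere.
\end{theorem}

Thus any upper bound for $\bar\lambda_1$ in a conformal class, however it was obtained, gives one for $\bar\lambda_2$. The statement of Hersch's theorem already implies Nadirashvili's sharp bound $\Lambda_2(\Sph^2)\leq16\pi$. In genus three, Ros's bound \cite{Ros} gives $\Lambda_2\leq32(4-\sqrt7)\pi<43.4\pi$, whereas folding a meromorphic function of degree three gives $48\pi$.

The mechanism behind Theorem \ref{main} is neither conformal nor two-dimensional. In the next statement, $\lambda_k(\mu)$ is the $k$-th eigenvalue of the Dirichlet energy relative to $L^2(\mu)$, and $|\mu|$ is the total mass of $\mu$.

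\begin{theorem}\label{half}
Let $(M,g)$ be a compact connected Riemannian manifold, possibly with boundary, and let $\mu$ be a nonzero measure with bounded density on $M$ or on $\partial M$. For every $k\geq1$ there is a measure $0\leq\nu\leq\mu$ such that
$$
|\nu|\geq\tfrac12|\mu|\qquad\text{and}\qquad\lambda_k(\nu)\geq\lambda_{k+1}(\mu).
$$
\end{theorem}

The constant $\frac12$ is optimal, as the case $k=1$ on $\Sph^2$ shows.

Our last result limits the gain from a handle. Let $\Sigma_\gamma$ be the closed orientable surface of genus $\gamma$.

\begin{theorem}\label{handle}
There is a universal constant $C$ such that for all $\gamma\geq2$ and $k\geq1$,
$$
\Lambda_k(\Sigma_\gamma)\leq\Lambda_k(\Sigma_{\gamma-1})+C\Big(1+\frac k\gamma\Big)\log\gamma.
$$
\end{theorem}

Together with \cite{PetridesNew,KPS}, this gives $0<\Lambda_1(\Sigma_\gamma)-\Lambda_1(\Sigma_{\gamma-1})\leq C\log\gamma$.

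The proofs use the Allen--Cahn type energy
$$
\E(F)=\int|dF|^2+\int(1-|F|^2)_+\,d\mu.
$$
Convex duality turns an upper bound for the $k$-th eigenvalue into vector-valued maps of small energy satisfying any $k$ prescribed linear conditions. This is close in spirit to \cite[Proposition 2.2]{KPS} and to the duality used for graphs in \cite{SBXD}. The main observation is that when only one further condition remains to be imposed, all components of such a map but one can be discarded. Real-valued functions can then be multiplied in a way that makes $\E$ subadditive. This product imitates the addition of mod $2$ cycles in the theory of sweepouts \cite{Guth,GG}, and it takes the place of folding. We conclude with a degree argument of the kind Hopf used for commutative division algebras \cite{Hopf}. For Theorem \ref{handle}, the same energy measures the cost of cutting along a curve.

We should say plainly what is not proved here. We expect that $\Lambda_k(M,c)\leq k\Lambda_1(M,c)$ for all $k$, which would contain the computation of $\Lambda_k(\Sph^2)$ in \cite{KNPP}. We obtain this only for $k=2$: for larger $k$ the reduction leaves $k-1$ components, and we have no subadditive product of vector-valued maps. Nor do we know whether the logarithm in Theorem \ref{handle} is needed.

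\section{Measures of bounded index and test maps}\label{prelim}

Let $(M,g)$ and $\mu$ be as in Theorem \ref{half}. On $W^{1,2}(M)$ consider the quadratic form
$$
Q_\mu(f):=\int_M|df|^2\,dv_g-\int f^2\,d\mu,
$$
and let $\ind(\mu)$ be the largest dimension of a subspace on which it is negative definite. By the min-max principle, for $t>0$,
\begin{equation}\label{minmax}
\lambda_k(\mu)\geq t\quad\Longleftrightarrow\quad\ind(t\mu)\leq k.
\end{equation}
We first record the standard fact that bounded densities are admissible competitors for $\Lambda_k$.

\begin{lemma}\label{rough}
Let $(M,g)$ be a closed surface and $\nu=w\,dv_g$ with $0\leq w\in L^\infty$. If $\ind(\nu)\leq k$, then $|\nu|\leq\Lambda_k(M,[g])$.
\end{lemma}

\begin{proof}
Suppose that $|\nu|>\Lambda_k(M,[g])$, and put $\theta=\Lambda_k(M,[g])/|\nu|<1$. Let $X$ be the $Q_\nu$-orthogonal complement of a maximal negative subspace. Then $X$ has codimension at most $k$, and $Q_\nu\geq0$ on $X$.

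Choose smooth $w_j>0$ of integral $|\nu|$ with $w_j\to w$ in $L^2$. Since $\lambda_k(w_jg)\leq\theta$, the span of the first $k+1$ eigenfunctions of $w_jg$ contains some $f_j\in X$ with $\int w_jf_j^2\,dv_g=1$ and $\int|df_j|^2\,dv_g\leq\theta$. By the Poincar\'e--Sobolev inequality, $f_j$ minus its mean is bounded in $L^4$, and the normalization then bounds the mean. Hence $\int f_j^2\,d\nu\to1$. So $Q_\nu(f_j)<0$ for large $j$, a contradiction.
\end{proof}

Next, define
$$
a_k(\mu):=\sup\{|\nu|\mid0\leq\nu\leq\mu,\ \ind(\nu)\leq k\}.
$$
The set $\mathcal W=\{w\in L^\infty(\mu)\mid0\leq w\leq1\}$ is weak-$*$ compact. The condition $\ind(w\mu)>k$ is weak-$*$ open, since it is witnessed by a finite-dimensional space of functions. Therefore the supremum is attained.

For $F\in W^{1,2}(M,\R^N)$, with $N$ arbitrary, set
$$
\E(F):=\int_M|dF|^2\,dv_g+\int(1-|F|^2)_+\,d\mu.
$$
Equivalently,
\begin{equation}\label{EQ}
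\E(F)=|\mu|+\sum_{i=1}^NQ_\mu(F_i)+\int(|F|^2-1)_+\,d\mu.
\end{equation}

\begin{proposition}\label{dual}
Let $X\subset W^{1,2}(M)$ be a subspace of codimension at most $k$, and let $b>a_k(\mu)$. Then for some $N$ there is a map $F=(F_1,\ldots,F_N)$ with all $F_i\in X$ and $\E(F)<b$.
\end{proposition}

\begin{proof}
For $f\in X$ and $w\in\mathcal W$, put
$$
\ell(f,w):=Q_{w\mu}(f)+\int w\,d\mu.
$$
This is affine and weak-$*$ continuous in $w$. For every $w$ there is an $f\in X$ with $\ell(f,w)<b$. Indeed, if $Q_{w\mu}\geq0$ on $X$, then $\ind(w\mu)\leq k$ and $f=0$ works. Otherwise we take a large multiple of a function in $X$ on which $Q_{w\mu}$ is negative.

By compactness there are $f_1,\ldots,f_N\in X$ such that the compact convex set
$$
\{(\ell(f_1,w),\ldots,\ell(f_N,w))\mid w\in\mathcal W\}\subset\R^N
$$
misses $[b,\infty)^N$. Separating these two sets by a hyperplane, we find $t_i\geq0$ with $\sum t_i=1$ and $\sum t_i\ell(f_i,w)<b$ for all $w\in\mathcal W$. For $F_i:=\sqrt{t_i}f_i$ this reads
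$$
\int_M|dF|^2\,dv_g+\int w(1-|F|^2)\,d\mu<b.
$$
It remains to let $w$ be the indicator function of $\{|F|<1\}$.
\end{proof}

\section{Lowering the index}\label{lower}

In this section we prove Theorem \ref{half}. Suppose that $\ind(\mu)=k+1$ with $k\geq1$, and write $Q=Q_\mu$. Fix a $(k+1)$-dimensional subspace $E$ on which $Q$ is negative definite, and let
$$
\Pi\colon W^{1,2}(M)\to E
$$
be the $Q$-orthogonal projection. Since $E$ is maximal, $Q\geq0$ on $\ker\Pi$. By \eqref{EQ}, it follows that for real-valued $f$,
\begin{equation}\label{nonzero}
\E(f)<|\mu|\quad\Longrightarrow\quad\Pi f\neq0.
\end{equation}
For a line $L\subset E$, the space $X_L:=\Pi^{-1}(L)$ has codimension $k$. The heart of the paper is the following statement.

\begin{proposition}\label{line}
There is a line $L\subset E$ such that $\E(F)\geq\frac12|\mu|$ for every $N$ and every map $F\colon M\to\R^N$ with components in $X_L$.
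\end{proposition}

\begin{proof}[Proof of Theorem \ref{half}, assuming Proposition \ref{line}]
Rescale $\mu$ so that $\lambda_{k+1}(\mu)=1$. Then $\ind(\mu)\leq k+1$. If $\ind(\mu)\leq k$, take $\nu=\mu$. Otherwise, Proposition \ref{dual} applied to $X_L$ shows that every $b>a_k(\mu)$ exceeds $\frac12|\mu|$. Hence $a_k(\mu)\geq\frac12|\mu|$, and by \eqref{minmax} a measure $\nu$ attaining $a_k(\mu)$ has both required properties.
\end{proof}

\subsection{From maps to functions}

The next lemma is where we use that $L$ is one-dimensional.

\begin{lemma}\label{scalar}
Let $e\in E$, and suppose that $F\colon M\to\R^N$ satisfies $\Pi F_i=t_ie$ for some $t\in\R^N$. Let $v_1,\ldots,v_N$ be an orthonormal basis of $\R^N$ with $t\in\R v_1$. Then $v_j\cdot F\in\ker\Pi$ for $j\geq2$, and
$$
\E(v_1\cdot F)\leq\E(F)-\sum_{j\geq2}Q(v_j\cdot F)\leq\E(F).
$$
\end{lemma}

\begin{proof}
For $j\geq2$ we have $\Pi(v_j\cdot F)=(v_j\cdot t)e=0$, so $Q(v_j\cdot F)\geq0$. Now compare \eqref{EQ} for $F$ and for $v_1\cdot F$, using $\sum_iQ(F_i)=\sum_jQ(v_j\cdot F)$ and $|v_1\cdot F|\leq|F|$.
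\end{proof}

Although $\E$ is not convex, this lemma lets us patch together local choices of functions. Let $S\cong\Sph^k$ be the unit sphere of $E$ for the norm $\|e\|^2=-Q(e)$.

\begin{lemma}\label{family}
Let $b\leq|\mu|$, and suppose that every $X_L$ contains a function $f$ with $\E(f)<b$. Then there is a continuous map $S\ni e\mapsto f_e\in W^{1,2}(M)$ such that
$$
f_{-e}=-f_e,\qquad|f_e|\leq1,\qquad\E(f_e)<b.
$$
\end{lemma}

\begin{proof}
Fix $e_0\in S$. By hypothesis and \eqref{nonzero}, after a change of sign there are $t>0$ and $h\in\ker\Pi$ with $\E(te_0+h)<b$. Define $f(e)=te+h$ for $e$ near $e_0$, and $f(e)=te-h$ for $e$ near $-e_0$. On a small symmetric neighborhood of $\{\pm e_0\}$, this map is continuous and odd, with $\Pi f(e)=te$ and $\E(f(e))<b$.

Cover $S$ by finitely many such neighborhoods, with data $(t_i,f_i)$, and choose a subordinate partition of unity by even functions $\rho_i$. Let $F(e)$ be the map with components $\sqrt{\rho_i(e)}f_i(e)$. Since $s\mapsto(1-s)_+$ is convex,
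$$
\E(F(e))\leq\sum_i\rho_i(e)\E(f_i(e))<b.
$$
By Lemma \ref{scalar}, the function
$$
\tilde f_e:=\Big(\sum_i\rho_i(e)t_i^2\Big)^{-1/2}\sum_i\rho_i(e)t_if_i(e)
$$
also has energy less than $b$. It is continuous and odd in $e$. Finally set $f_e:=\max\{-1,\min\{1,\tilde f_e\}\}$. Truncation is odd, is continuous on $W^{1,2}(M)$, and does not increase $\E$.
\end{proof}

\subsection{Proof of Proposition \ref{line}}

For real-valued $f,h\in W^{1,2}(M)$, define
$$
f*h:=\tfrac12\big(|f+h|-|f-h|\big)=\operatorname{sgn}(fh)\min\{|f|,|h|\}.
$$
This product is continuous on $W^{1,2}(M)$, symmetric, and odd in each variable, and $f*f=|f|$. Since $|f*h|=\min\{|f|,|h|\}$, we have almost everywhere
$$
|d(f*h)|\leq\max\{|df|,|dh|\},\qquad 1-(f*h)^2=\max\{1-f^2,1-h^2\}.
$$
Consequently,
\begin{equation}\label{subadd}
\E(f*h)\leq\E(f)+\E(h).
\end{equation}

\begin{proof}[Proof of Proposition \ref{line}]
Suppose that no such line exists. By Lemma \ref{scalar}, every $X_L$ then contains a real-valued function of energy less than $\frac12|\mu|$. Let $f_e$ be the family given by Lemma \ref{family} with $b=\frac12|\mu|$. By \eqref{subadd} and \eqref{nonzero}, the formula
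$$
m(e,e'):=\frac{\Pi(f_e*f_{e'})}{\|\Pi(f_e*f_{e'})\|}
$$
defines a continuous map $m\colon S\times S\to S$.

Fix $e_0\in S$. The maps $m(\cdot,e_0)$ and $m(e_0,\cdot)$ coincide and are odd, so by Borsuk's theorem they have the same odd degree $d$. As $k\geq1$, the class of the diagonal in $H_k(S\times S;\Z)$ is $[S\times\{e_0\}]+[\{e_0\}\times S]$. Hence $e\mapsto m(e,e)$ has degree $2d\neq0$.

On the other hand, for $s\in[0,1]$ let $h_{e,s}:=\max\{|f_e|,s\}$. Then $\E(h_{e,s})\leq\E(f_e)<|\mu|$, so $\Pi h_{e,s}\neq0$. Moreover $h_{e,0}=f_e*f_e$ and $h_{e,1}\equiv1$. Thus $\Pi h_{e,s}/\|\Pi h_{e,s}\|$ is a homotopy from $e\mapsto m(e,e)$ to a constant map, a contradiction.
\end{proof}

\section{Removing handles}

We turn to Theorem \ref{handle}. Let $g$ be a metric on $M=\Sigma_\gamma$, $\gamma\geq2$, scaled so that $\lambda_k(g)=1$. Take $\mu=dv_g$ and $A:=|\mu|=\bar\lambda_k(M,g)$. Call a Lipschitz function $\chi_0\colon M\to[0,1]$ a \emph{cut} if it vanishes near some nonseparating simple closed curve. Throughout this section, $C$ denotes universal constants.

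\begin{lemma}\label{cut}
For every cut $\chi_0$, we have $A\leq\Lambda_k(\Sigma_{\gamma-1})+\E(\chi_0)$.
\end{lemma}

\begin{lemma}\label{cheap}
There is a cut with $\E(\chi_0)\leq C(1+A/\gamma)\log\gamma$.
\end{lemma}

Hassannezhad \cite{Has} proved that $\bar\lambda_k(\Sigma_\gamma,g)\leq C(\gamma+k)$ for every metric. With this bound for $A$, the two lemmas give Theorem \ref{handle} upon taking the supremum over $g$.

\begin{proof}[Proof of Lemma \ref{cut}]
We use a ground state substitution. Choose a smooth closed nonseparating annulus on which $\chi_0$ vanishes, and let $\Omega$ be its complement. For an even integer $p\geq2$, let $\chi$ minimize
$$
J(f):=Q_\mu(f)+\frac2{p+2}\int f^{p+2}\,d\mu
$$
over $W_0^{1,2}(\Omega)$. Passing to $\min\{|\chi|,1\}$ does not increase $J$, so we may assume $0\leq\chi\leq1$. Then $\chi$ is smooth on $\overline\Omega$ and solves $\Delta_g\chi=\chi-\chi^{p+1}$. Integrating by parts, we get for all $f\in W^{1,2}(\Omega)$
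\begin{equation}\label{ground}
Q_\mu(\chi f)=\int_\Omega\chi^2|df|^2\,dv_g-\int_\Omega\chi^{p+2}f^2\,dv_g.
\end{equation}

Attach two disks to $\overline\Omega$ and extend $g$ smoothly, obtaining a closed surface $M'$ of genus $\gamma-1$. Let $\nu=\chi^{p+2}dv_g$, extended by zero to $M'$. Since $\chi\leq1$, \eqref{ground} gives $Q_\mu(\chi f)\leq Q_\nu(f)$ for $f\in W^{1,2}(M')$. Thus $f\mapsto\chi f$ maps each negative subspace of $Q_\nu$ injectively to a negative subspace of $Q_\mu$. So $\ind(\nu)\leq k$, and $|\nu|\leq\Lambda_k(\Sigma_{\gamma-1})$ by Lemma \ref{rough}.

Taking $f=1$ in \eqref{ground} and using \eqref{EQ}, we also have
$$
|\nu|=-Q_\mu(\chi)\geq-J(\chi)\geq-J(\chi_0)\geq A-\E(\chi_0)-\frac{2A}{p+2}.
$$
Now let $p\to\infty$.
\end{proof}

The second lemma is a weighted form of the logarithmic bound for the homological systole \cite{Gromov}. We prove it by the ball-growing method familiar from graph partitioning \cite{LR}.

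\begin{proof}[Proof of Lemma \ref{cheap}]
Let $h$ be the hyperbolic metric conformal to $g$. Distances below refer to $h$, and homology has $\Z_2$ coefficients. Put $\delta=1/20$, $\sigma=\mu+dv_h$ and $B=|\sigma|/\gamma\leq4\pi+A/\gamma$.

It suffices to find a nonseparating simple closed curve $\alpha$ whose $2\delta$-neighborhood $U$ satisfies $\sigma(U)\leq CB\log\gamma$. Indeed,
$$
\chi_0:=\min\{1,(\delta^{-1}\dist(\cdot,\alpha)-1)_+\}
$$
is then a cut, and $\E(\chi_0)\leq\delta^{-2}\sigma(U)$ by conformal invariance of the Dirichlet energy.

Call a simple closed geodesic short if its length is at most $2\arcsinh1$. By the collar theorem \cite[Section 4.1]{Buser}, the short geodesics have pairwise disjoint collars of half-width at least $\arcsinh1$, and on the complement $M_0$ of these collars the injectivity radius is at least $\arcsinh1>10\delta$.

If at least $\gamma/2$ short geodesics are nonseparating, one of them has a collar of $\sigma$-measure at most $2B$, and we are done. So assume there are fewer. By the exact sequence of the pair $(M,M_0)$, the image of $H_1(M_0)\to H_1(M)$ consists of the classes having zero intersection number with every short geodesic. It therefore has dimension at least $\gamma$.

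Choose a maximal $\delta$-separated set $P\subset M_0$. Form a graph $G$ on $P$ by joining points at distance at most $3\delta$, and map its edges to minimizing geodesics. Comparing areas, we see that $|P|\leq C\gamma$ and that each ball of radius $5\delta$ contains at most $C$ points of $P$. In particular $G$ has bounded degree. Every loop in $M_0$ is homotopic in $M$ to a closed path in $G$: sample the loop at steps of length at most $\delta$, and move each sample point to a nearest point of $P$. For a subgraph $G'$, let $r(G')$ be the rank of $H_1(G')\to H_1(M)$. Then $r(G)\geq\gamma$, and deleting an edge lowers $r$ by at most one.

Give $x\in P$ the weight $\sigma(B_{5\delta}(x))$. The total weight is at most $CB\gamma$. Hence, for a large universal constant $K$, at most $\gamma/2$ edges meet a vertex of weight greater than $KB$. Deleting these vertices leaves a graph $G_1$ with $r(G_1)\geq\gamma/2$.

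Fix a small $\eta>0$. Pick a vertex of $G_1$, and let $D_j$ be the combinatorial ball of radius $j$ about it. The first $j$ with $|D_{j+1}|\leq(1+\eta)|D_j|$ satisfies $j\leq\log|P|/\log(1+\eta)$. Delete the edges leaving $D_j$, of which there are at most $C\eta|D_j|$, and repeat the procedure in the rest of the graph. In total at most $C\eta|P|$ edges are deleted, which is at most $\gamma/4$ for a suitable universal $\eta$.

The resulting graph has $r>0$, and each of its components has a spanning tree of depth at most $C\log\gamma$. The fundamental cycles of these trees generate its homology. So one of them is nonzero in $H_1(M)$, and it has at most $C\log\gamma$ vertices, each of weight at most $KB$. Its image in $M$ is a finite union of geodesic segments carrying a nonzero class, and therefore contains a homologically nontrivial simple closed curve $\alpha$. This curve is nonseparating. Its $2\delta$-neighborhood is covered by the balls $B_{5\delta}(x)$ about the vertices of the cycle, which gives the required bound.
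\end{proof}

\section{Proof of Theorem \ref{main}}

Let $g\in c$ and $\mu=\lambda_{k+1}(g)\,dv_g$, so that $\lambda_{k+1}(\mu)=1$. The measure $\nu$ given by Theorem \ref{half} has bounded density and $\ind(\nu)\leq k$. By Lemma \ref{rough},
$$
\bar\lambda_{k+1}(M,g)=|\mu|\leq2|\nu|\leq2\Lambda_k(M,c).
$$
This proves the first assertion.

For the strict inequality we use \cite[Proposition 2.2]{KPS}, which rests on \cite{KS}. It states that for every bounded linear functional $\beta$ on $W^{1,2}(M)$ there is a map $F\in W^{1,2}(M,\Sph^n)$, for some $n$, with components in $\ker\beta$ and $\int|dF|^2\,dv_g\leq\Lambda_1(M,c)$.

We allow metrics $\rho g$ as in Theorem \ref{known}. Let $\mu=\lambda_2(\rho g)\rho\,dv_g$, and suppose that $|\mu|\geq2\Lambda_1(M,c)$. By Lemma \ref{rough}, $\ind(\mu)=2$. Let $L$ be the line from Proposition \ref{line}. Since $X_L$ is a closed hyperplane, there is a sphere-valued map $F$ with components in $X_L$ and
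$$
\E(F)=\int|dF|^2\,dv_g\leq\tfrac12|\mu|.
$$
After a rotation of the target, Lemma \ref{scalar} gives $F_j\in\ker\Pi$ for $j\geq2$, and
$$
\tfrac12|\mu|\leq\E(F_1)\leq\E(F)-\sum_{j\geq2}Q(F_j)\leq\tfrac12|\mu|.
$$
Thus $\E(F_1)=\frac12|\mu|$ and $Q(F_j)=0$ for $j\geq2$. Now $Q$ is nonnegative on $\ker\Pi$, which is $Q$-orthogonal to $E$. So these $F_j$ lie in the kernel of $Q$, that is, $\Delta_gF_j=\lambda_2(\rho g)\rho F_j$.

They cannot all vanish, for then $F_1$ would be a constant $\pm1$ and $\E(F_1)=0$. A nontrivial solution vanishes only on a set of measure zero, so $|F_1|<1$ almost everywhere. By \eqref{EQ} we get $Q(F_1)=-\frac12|\mu|$, and for $s>0$,
$$
\E(\sqrt{1+s}\,F_1)\leq\tfrac12|\mu|-\tfrac s2|\mu|+s\,\mu\big(\{(1+s)F_1^2>1\}\big).
$$
The last measure tends to zero with $s$. Hence $X_L$ contains a function of energy less than $\frac12|\mu|$, contrary to the choice of $L$. We conclude that
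\begin{equation}\label{strict}
\bar\lambda_2(M,\rho g)<2\Lambda_1(M,c).
\end{equation}

Finally, suppose that $\Lambda_2(M,c)=2\Lambda_1(M,c)$ and that $M$ is not a sphere. By Theorem \ref{known}, $\Lambda_2(M,c)>\Lambda_1(M,c)+8\pi$, so $\Lambda_2(M,c)$ is attained, contradicting \eqref{strict}. On the sphere, $\Lambda_1=8\pi$ by \cite{Hersch}, and \eqref{ces} gives $\Lambda_2\geq2\Lambda_1$. This completes the proof. \qed

\begin{remark}
On a compact surface with boundary, Lemma \ref{rough} holds for boundary densities with the same proof, since traces of $W^{1,2}$ functions are bounded in $L^4$. Theorem \ref{half} therefore also shows that, in every conformal class, the supremum of the length-normalized $(k+1)$-st Steklov eigenvalue is at most twice that of the $k$-th.
\end{remark}

\end{document}
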